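# Pattern-avoiding valid hook configurations by bracket matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar proved Defant's conjecture that valid hook configurations on 312-avoiding permutations are counted by the binomial transform of a sequence of quarter-plane excursions. We give a short proof from the definitions. A configuration amounts to a word in three letters together with a subset, and the resulting 3 × 2 choices at each index are the six steps of the walk. We also give short proofs of Sankar's other main results: the asymptotics, the failure of D-finiteness, and a bijection between 132-avoiding configurations and Motzkin–Tamari intervals.

## 1. Results

Throughout, $n\ge1$, $m=n-1$ and $[m]=\{1,\dots,m\}$. Let $\sigma=\sigma_1\cdots\sigma_n$ be a permutation. An index $i\in[m]$ is a *descent* if $\sigma_i>\sigma_{i+1}$, and an *ascent* otherwise. If $a<c$ and $\sigma_a<\sigma_c$, the *hook from $a$ to $c$* runs from the point $(a,\sigma_a)$ up to $(a,\sigma_c)$ and then right to $(c,\sigma_c)$.

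A *valid hook configuration* is a permutation together with a set of hooks such that:

1. exactly one hook starts at each descent, and none starts elsewhere;
2. no point $(i,\sigma_i)$ lies directly above a hook;
3. two hooks meet only where one ends and the other starts.

Write $\mathrm{VHC}_n(\tau)$ for the set of configurations whose permutation has length $n$ and avoids the pattern $\tau$.

An *excursion* is a walk in $\mathbb N^2$ that starts and ends at the origin. Let $w(k)$ count the excursions of length $k$ with steps in
$$S=\{(-1,0),\,(-1,1),\,(0,-1),\,(0,1),\,(1,-1)\}.$$

**Theorem 1.** *There is an explicit bijection from $\mathrm{VHC}_n(312)$ to the excursions of length $n-1$ with steps in $S\cup\{(0,0)\}$. Hence*
$$|\mathrm{VHC}_n(312)|=\sum_{k=0}^{n-1}\binom{n-1}{k}w(k).$$

**Corollary 2.** *Let $\theta$ be the real root of $t^3=t+1$, and put*
$$\rho=(1+\theta^{-2})(1+2\theta)\approx5.7290,\qquad 
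\alpha=1+\frac{\pi}{\arccos\big(\tfrac12\sqrt{1+\theta^{-2}}\big)}\approx4.5149 .$$
*Then $|\mathrm{VHC}_n(312)|\sim K\rho^n n^{-\alpha}$ for some $K>0$, and $\sum_n|\mathrm{VHC}_n(312)|\,z^n$ is not D-finite.*

**Theorem 3.** *There is an explicit bijection from $\mathrm{VHC}_n(132)$ to the intervals of the Motzkin–Tamari poset on paths of length $n-1$.*

This poset is due to Fang [6]. We recall its definition in Section 5.

### Previous proofs

All three results are due to Sankar [8]. The formula in Theorem 1 was conjectured by Defant [4], who also proved by generating functions that the two sets in Theorem 3 have the same size.

The only earlier proof of Theorem 1 that I know has two stages.

- Defant [4, §4] maps configurations to intervals in a poset of Motzkin paths. He encodes permutations by matrices. Surjectivity uses a lemma from [3] on matrices with prescribed row and column sums, and injectivity uses an infinite descent.
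- Sankar [8, §4] maps these intervals to walks. She analyses the supports of the paths by local flips, constructs an inverse map, and checks both compositions.

For Corollary 2, Sankar transfers results of [2] on $w(k)$ through the binomial transform, using a Chernoff estimate and closure properties of D-finite series. For Theorem 3, she builds an injection $\mathrm{VHC}_n(132)\to\mathrm{VHC}_n(312)$ using sliding operators, northwest representatives and an uncrossing lemma. She composes it with Defant's bijection and then determines the image [8, §§5–7].

Axelrod-Freed [1] later encoded *reduced* 312-avoiding configurations by decorated three-dimensional Dyck words, settling further conjectures from [8].

### What is new

The contribution is the proofs.

- Theorem 1 follows from two elementary lemmas and a six-entry table. The walk is the one obtained by unwinding the maps of Defant and Sankar, but the proof needs no posets, matrices or flips, and uses neither of their bijections.
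- Corollary 2 is obtained by keeping the zero step, so no transfer through the binomial transform is needed.
- Theorem 3 is proved by a direct construction that moves opening brackets. One telescoping identity gives both directions, and 312-avoiding permutations play no part.

The proofs of Theorems 1 and 3 are self-contained. Corollary 2 uses two general theorems stated in [2], on which the earlier proof also rests.

## 2. Hooks are brackets

We use words in three letters: the *opener* $\langle$, the *closer* $\rangle$, and the *dot* $\bullet$. The *height* of a word is its number of openers minus its number of closers. A *Motzkin word* has height $0$ and no prefix of negative height.

As usual, the brackets of a Motzkin word can be matched in exactly one way so that each opener precedes its partner and the intervals $[a,b]$ between partners are nested or disjoint. We call these intervals its *arcs*.

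The first lemma restates the definition of a configuration. The view of hooks as parentheses also appears in [8, §2].

**Lemma 4.** *The valid hook configurations on $\sigma$ correspond bijectively to the Motzkin words $W$ of length $m$ such that*

- **(a)** *the openers of $W$ are exactly at the descents of $\sigma$;*
- **(b)** *$\sigma_{b+1}=\max(\sigma_a,\dots,\sigma_{b+1})$ for every arc $[a,b]$ of $W$.*

*Proof.* Represent a hook from $a$ to $b+1$ by the interval $[a,b]$. The equality in (b) says exactly that this hook exists and satisfies condition 2. It makes $b$ an ascent, whereas condition 1 makes the left endpoints the descents. So no left endpoint is a right endpoint.

Take two such hooks $[a,b]$ and $[a',b']$ with $a<a'$. If $a'>b$, they satisfy condition 3. Otherwise the second starts underneath the first, and they satisfy condition 3 exactly when $\sigma_{b'+1}<\sigma_{b+1}$. By (b), this is equivalent to $b'<b$. Thus condition 3 says that the intervals are disjoint or strictly nested, that is, they are the arcs of a Motzkin word. ∎

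## 3. Proof of Theorem 1

A *record* is an entry larger than all earlier entries. If $\sigma$ avoids 312, then
$$i\text{ is an ascent}\iff\sigma_{i+1}\text{ is a record},\tag{1}$$
because an ascent preceded by an entry larger than both its terms is a 312. Let $R(\sigma)\subseteq[m]$ be the set of record values other than $n$.

The next lemma is the classical greedy reconstruction of a permutation from its records, which goes back to Simion and Schmidt [9].

**Lemma 5.** *Fix $A=\{a_1<\dots<a_\ell\}\subseteq[m]$. The map $\sigma\mapsto R(\sigma)$ is a bijection from the 312-avoiding permutations of $[n]$ with ascent set $A$ to the sets $R=\{r_1<\dots<r_\ell\}\subseteq[m]$ with $r_k\ge a_k$ for all $k$.*

*Proof.* Put $a_0=0$ and $a_{\ell+1}=r_{\ell+1}=n$, and call the positions $a_{k-1}+1,\dots,a_k$ the $k$th *run*. By (1), the records are the first entries of the runs. So the $k$th record is the largest of the first $a_k$ entries, and is at least $a_k$.

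Conversely, given $R$, fill in the positions from left to right. The first position of run $k$ must receive $r_k$. Each other position of that run must receive the largest unused value below $r_k$, since skipping that value would make it the "2" of a 312. Such a value exists, because fewer than $a_k\le r_k$ values have been used.

The resulting permutation has decreasing runs headed by the records $r_k$, so it has the required $A$ and $R$. It avoids 312, since the "1" of a 312 would have been chosen while the larger "2" was available. ∎

*Proof of Theorem 1.* For a 312-avoiding permutation, condition (b) of Lemma 4 follows from (a): a closer sits at an ascent $b$, so $\sigma_{b+1}$ is a record by (1). By the two lemmas, an element of $\mathrm{VHC}_n(312)$ is therefore the same as a pair $(W,R)$ in which

- $W$ is any Motzkin word of length $m$, and
- $R$ is as in Lemma 5, where $A$ is the set of positions of the non-openers of $W$.

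Now take an arbitrary word $W$ of length $m$ and an arbitrary subset $R\subseteq[m]$. Define $A$ in the same way, and for $0\le i\le m$ set
$$x_i=|A\cap[i]|-|R\cap[i]|,\qquad y_i=\text{height of }W_1\cdots W_i .$$
The condition on $R$ says that all $x_i\ge0$ and $x_m=0$. The condition on $W$ says that all $y_i\ge0$ and $y_m=0$. Together they say that the walk $(x_i,y_i)$ is an excursion. Its $i$th step is as follows.

| | $W_i$ is an opener | $W_i$ is a dot | $W_i$ is a closer |
|---|:---:|:---:|:---:|
| $i\notin R$ | $(0,1)$ | $(1,0)$ | $(1,-1)$ |
| $i\in R$ | $(-1,1)$ | $(0,0)$ | $(0,-1)$ |

The six entries are distinct, so every sequence of $m$ such steps comes from exactly one pair $(W,R)$. The entries are the negatives of the elements of $S\cup\{(0,0)\}$, so traversing the walk backwards gives the required bijection. Choosing the positions of the $k$ nonzero steps gives the formula. ∎

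**Example.** Take $\sigma=324156$, with hooks from position 1 to 3 and from position 3 to 6. Then $W=\langle\,\rangle\,\langle\bullet\rangle$ and $R=\{3,4,5\}$. Before reversal, the walk visits $(0,0),(0,1),(1,0),(0,1),(0,1),(0,0)$.

## 4. Proof of Corollary 2

We use two published results.

**Asymptotics of excursions** (Denisov and Wachtel [5], in the form of [2, Theorem 4]). Let $T\subseteq\{0,\pm1\}^2$ be a step set not contained in a half-plane through the origin. Suppose that each point of $\mathbb N^2$ is reached from the origin by walks in $\mathbb N^2$ whose lengths have greatest common divisor 1. Then $\chi=\sum_{(i,j)\in T}x^iy^j$ has a unique critical point with $x,y>0$. At that point, put
$$\rho=\chi,\qquad \phi=\arccos\frac{-\chi_{xy}}{\sqrt{\chi_{xx}\chi_{yy}}}.$$
The number of excursions of length $m$ is asymptotic to a positive constant times $\rho^m m^{-1-\pi/\phi}$.

**Irrational exponents** ([2, Theorem 3]). If an integer sequence is asymptotic to $K\rho^n n^{-\alpha}$ with $K>0$ and $\alpha$ irrational, then its generating function is not D-finite.

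Take $T=S\cup\{(0,0)\}$. It lies in no half-plane through the origin, the steps $(0,1)$ and $(1,-1)$ reach all of $\mathbb N^2$, and the zero step gives the condition on lengths. Here
$$\chi=(1+1/x)(1+y+x/y).$$
The equations $\chi_y=\chi_x=0$ give $x=y^2$ and $y^3=y+1$. At $(\theta^2,\theta)$, the value of $\chi$ is the stated $\rho$, and
$$\chi_{xx}=2\theta^{-3},\qquad\chi_{yy}=2(1+\theta^2)\theta^{-3},\qquad\chi_{xy}=-(1+\theta^2)\theta^{-4}.$$
Thus $\cos\phi=\frac12\sqrt{1+\theta^{-2}}$, and Theorem 1 gives the asymptotic formula.

Moreover $2\cos2\phi=\theta^{-2}-1=-1/(1+\theta)$, so $\theta\in\mathbb Q(\cos2\phi)$. If $\phi/\pi$ were rational, all conjugates of $\cos 2\phi$ would be real, and hence so would all conjugates of $\theta$. But $t^3-t-1$ is irreducible over $\mathbb Q$ and has two nonreal roots. So $\alpha$ is irrational, and the series is not D-finite. ∎

## 5. Proof of Theorem 3

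### The poset

A *factor* of a word is a string of consecutive letters. In any word, the *span* of a closer is the shortest factor of height $0$ that ends with that closer, if there is one. We use the usual facts of bracket matching:

- A span begins with an opener, and distinct spans begin with distinct openers.
- A factor of height at least $0$ that ends with a closer contains the span of that closer.
- A word of height $0$ is a Motzkin word exactly when every closer has a span. The spans then occupy the arcs.

The *class* of a word is obtained by deleting its openers. For Motzkin words $P,Q$ of length $m$, write $P\le_TQ$ if they have the same class and the span of each closer in $P$ is no longer than the span of the corresponding closer in $Q$. An *interval* is such a pair $(P,Q)$.

Reading words from right to left, with closers as up steps, openers as down steps and dots as level steps, turns this into the definition of the Motzkin–Tamari order in [4, 8].

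### Encoding the permutation

A *Catalan sequence* is an integer sequence with $s_1=0$ and $0\le s_{i+1}\le s_i+1$; the empty sequence is allowed. We use the classical decomposition of a permutation at its maximum (compare [7, §2.2.1]). For a word $\sigma=\sigma'M\sigma''$ of distinct integers with largest entry $M$, define recursively
$$s(\sigma)=\big(s(\sigma'),\ 0,\ s(\sigma'')+1\big),\qquad s(\varnothing)=\varnothing,$$
where $1$ is added to every term of $s(\sigma'')$.

**Lemma 6.** *The map $\sigma\mapsto s=s(\sigma)$ is a bijection from the 132-avoiding permutations of $[n]$ to the Catalan sequences of length $n$. For $a\le c$,*
$$\sigma_c=\max(\sigma_a,\dots,\sigma_c)\iff s_c=\min(s_a,\dots,s_c).\tag{2}$$

*Proof.* The word $\sigma'M\sigma''$ avoids 132 exactly when $\sigma'$ and $\sigma''$ do and every entry of $\sigma'$ exceeds every entry of $\sigma''$. The nonempty Catalan sequences are exactly the sequences $(s',0,s''+1)$ with $s',s''$ Catalan. This decomposition is unique because the displayed zero is the last one. The bijection follows by induction.

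If $[a,c]$ contains the position of $M$, both sides of (2) say that $c$ is that position. Otherwise (2) follows by induction. ∎

By (2), the descents are the indices with $s_{i+1}=s_i+1$. Also, a permutation with a valid hook configuration ends in $n$, since no hook can start at the entry $n$; thus $s_n=0$.

By Lemmas 4 and 6, an element of $\mathrm{VHC}_n(132)$ is therefore the same as a Motzkin word $Q$ of length $m$ together with a sequence $s\in\mathbb Z^n$ satisfying:

- **(S1)** $s_1=s_n=0$; moreover $s_{i+1}=s_i+1$ if $Q_i$ is an opener, and $s_{i+1}\le s_i$ otherwise.
- **(S2)** $s_i\ge s_{b+1}$ whenever $i\in[a,b]$, where $[a,b]$ is an arc of $Q$ or is $[1,m]$.

The case $[1,m]$ of (S2) just says that $s$ is nonnegative.

### The bijection

Fix a Motzkin word $Q$ of length $m$, and let $s$ satisfy (S1). **Delete the openers of $Q$, and insert $s_i-s_{i+1}$ openers just before each remaining letter $Q_i$.** Call the result $P$. We show that $(Q,s)\mapsto(P,Q)$ is the required bijection.

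Write $P=B_1\cdots B_m$. The block $B_i$ is empty if $Q_i$ is an opener, and otherwise consists of the inserted openers followed by $Q_i$. Let $o(\cdot)$ count openers. In both cases $o(B_i)-o(Q_i)=s_i-s_{i+1}$, so
$$o(B_i\cdots B_j)-o(Q_i\cdots Q_j)=s_i-s_{j+1}.\tag{3}$$

Thus $P$ has the class of $Q$, has height $0$, and does not end with an opener. Conversely, each word with these three properties comes from exactly one $s$ satisfying (S1): cut it after each non-opener to recover the nonempty blocks, and read off $s$ from (3).

It remains to show that (S2) holds exactly when $P$ is a Motzkin word with $P\le_TQ$. We show that both are equivalent to the following condition.

- **(T)** For every arc $[a,b]$ of $Q$, the closer in $B_b$ has a span contained in $B_a\cdots B_b$.

*(T) is the order condition.* If (T) holds, every closer of $P$ has a span, so $P$ is a Motzkin word. Now suppose $P$ is a Motzkin word, and compare the spans of corresponding closers in $P$ and $Q$. Their non-openers form two factors of the common class that end at the same letter. The length of a span is its number of dots plus twice its number of closers. So the span in $P$ is no longer than the span $Q_a\cdots Q_b$ exactly when it has no more non-openers. Every nonempty block ends with a non-opener, so this happens exactly when it lies in $B_a\cdots B_b$.

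*(S2) implies (T).* Let $[a,b]$ be an arc. By (S2) and (3), the factor $B_a\cdots B_b$ has at least as many openers as $Q_a\cdots Q_b$, and it has the same number of closers. Its height is therefore at least $0$, so it contains the span of its last letter.

*(T) implies (S2).* Let $i$ and $[a,b]$ be as in (S2). The factor $Q_i\cdots Q_b$ is a suffix of a Motzkin word, so each of its openers begins an arc contained in $[i,b]$. By (T), each such arc gives a span of $P$ inside $B_i\cdots B_b$. These spans begin with distinct openers. Hence $o(B_i\cdots B_b)\ge o(Q_i\cdots Q_b)$, and (3) gives $s_i\ge s_{b+1}$. ∎

**Example.** Take $\sigma=521346$, with hooks from position 1 to 6 and from position 2 to 5. Then $s=(0,1,2,1,1,0)$, $Q=\langle\,\langle\bullet\rangle\,\rangle$ and $P=\langle\bullet\rangle\,\langle\,\rangle$.

## 6. Recovering the intermediate correspondences

The intermediate correspondences of [4, 8] were not needed above, but they follow quickly. Defant's order is defined by $W\le_CQ$ if the Motzkin words $W,Q$ have the same class and each prefix of $Q$ is at least as high as the corresponding prefix of $W$.

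Given a Motzkin word $W$ with non-openers at $A$, a word $Q$ of the same length and class is specified by the set $R$ of positions of its non-openers, where $|R|=|A|$. A prefix of length $i$ with $j$ non-openers has height
$$i-j-(\text{number of closers among the first $j$ letters of the class}),$$
which is strictly decreasing in $j$. So $Q$ is a Motzkin word with $W\le_CQ$ exactly when $|R\cap[i]|\le|A\cap[i]|$ for all $i$. The pairs $(W,R)$ of Section 3 are therefore the intervals of $\le_C$. This identifies those intervals both with $\mathrm{VHC}_n(312)$ and with the excursions of Theorem 1.

In Section 5, identity (3) shows that $B_1\cdots B_i$ has length $i-s_{i+1}\le i$. Each non-opener of $P$ thus lies weakly to the left of its counterpart in $Q$, so $P\le_CQ$. Composing the bijections gives an injection $\mathrm{VHC}_n(132)\to\mathrm{VHC}_n(312)$ that preserves the number of hooks and whose image corresponds exactly to the Motzkin–Tamari intervals.
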